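\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cltw}{\mathbf{CL12}}
\newcommand{\CLA}{\mathbf{CLA11}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\thr}{\CLA^{\mathcal R}_{\mathcal A}}
\newcommand{\thrs}{\CLA^{\mathcal R}_{\mathcal A!}}
\newcommand{\Ra}{\mathcal R_{\mathit{amplitude}}}
\newcommand{\Rs}{\mathcal R_{\mathit{space}}}
\newcommand{\Rt}{\mathcal R_{\mathit{time}}}
\newcommand{\Amp}{\mathsf{Amp}}
\newcommand{\Spa}{\mathsf{Space}}
\newcommand{\Tim}{\mathsf{Time}}
\newcommand{\ada}{\mbox{\large$\sqcap$}}
\newcommand{\ade}{\mbox{\large$\sqcup$}}
\newcommand{\intimpl}{\mathrel{\circ\hspace{-0.3em}-}}
\newcommand{\bit}{\mathit{Bit}}
\newcommand{\Le}{\mathit{Le}}
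\newcommand{\Hear}{\textup{\textsc{Hear}}}
\newcommand{\Act}{\textup{\textsc{Act}}}
\newcommand{\Find}{\textup{\textsc{Find}}}
\newcommand{\elz}[1]{\lVert #1\rVert}
\newcommand{\W}{\mathbb W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Soundness and completeness of CLA11]{The clarithmetic CLA11: A short proof of soundness and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Japaridze's $\CLA$ is a scheme of number theories based on {\em computability logic}. Its parameters fix an amplitude, a space and a time complexity class. His adequacy theorem says that every regular instance is constructively sound and {\em extensionally complete} for the interactive problems solvable within the three classes at once, and that it becomes {\em intensionally complete} when the true sentences of arithmetic are added. The published proof takes two long articles. We give a short proof of the whole theorem, soundness included, under the original hypotheses. Completeness is reduced to closure under bit definitions and bounded iteration, with all claims of correctness collected in one true sentence. Soundness of induction is reduced to a simple recursion that simulates, in small space, a long line of cells each of which changes only a bounded number of times.
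\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Computability logic}
In Japaridze's computability logic \cite{Jap03}, a formula describes a game between a machine and its environment, and one asks whether some algorithm wins it. Classical formulas have no moves. Moves come from the {\bf choice operators}. The environment supplies the value of $x$ in $\ada xA(x)$, the machine supplies it in $\ade xA(x)$, and the connectives $\sqcap$ and $\sqcup$ offer the same players two alternatives. For example, to win $\ada x\ade y\,(y=f(x))$ is to compute $f$. Nesting such formulas, and joining them by implications, gives tasks with longer interaction.

\subsection{Clarithmetic}
A {\bf clarithmetic} is a version of Peano arithmetic $\pa$ built on this logic \cite{cla4,cla5}. The scheme $\CLA$ of \cite{partI} has three classes of bounds as parameters. They limit the length of the machine's moves (its amplitude), its space and its time. The main theorem about $\CLA$ says that, under mild conditions, the theory captures exactly the problems solvable within all three limits. Completeness is proved in \cite{partI} (59 pages). Soundness is proved in \cite{partII} (62 pages), with the help of a preservation theorem from \cite{cl12}. We know of no other proof, and the recent survey \cite{baby} refers to the same two articles.

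\subsection{The present proof}
We prove the same theorem (Theorem \ref{main}). Three observations make the proof short.

First, the timing of interactive machines needs to be discussed only once. We replace a machine by an {\em agent}, a pair of ordinary algorithms. One records a move of the environment, and the other looks for something to do. Lemma \ref{equiv} translates between machines and agents, and both halves of the proof then work with agents.

Second, the theory need not understand the machine that it simulates. It only has to compute finitely many functions which, in the standard model, happen to give that machine's moves. A single true sentence then says that these moves win. The theory never checks whether the machine is behaving correctly, and no inequality between the given bounds has to be provable. Nor do we need to derive addition, subtraction or multiplication in the theory.

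Third, an application of induction gives a line of agents, each of which changes its state a bounded number of times. The line is too long to store. However, an agent that has made the maximal number of changes will not change again, so it cuts the line in two. Recursion on that number simulates the line while storing only boundedly many histories (Lemma \ref{line}). This replaces the main construction of \cite{partII}, and the normal forms for machines used there (providence, prudence, quasilegality and unconditionality) are not needed.

\subsection{Related work}
Several ingredients are Japaridze's. From \cite{partI} we keep the replacement of each literal $L$ by $\W\to L$ for a true sentence $\W$, a device that resembles Friedman's translation \cite{Friedman}. We also keep the assembly of long moves from their bits, the bitwise comparison of numbers, and the use of a string of ones to test an inequality. Chaining copies of the solution of the inductive step, and shortening oversized constants, come from \cite{cla5,partII}. Recomputing a long string instead of storing it is the usual way to compose space-bounded algorithms, and is also used in \cite{cl12,partII}.

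Section \ref{sboot} follows the pattern of the function algebras for logarithmic space due to Lind \cite{Lind} and to Clote and Takeuti \cite{CT}.

The line of Lemma \ref{line} is a bounded-change cellular automaton in the sense of Vollmar \cite{Vollmar}, except that its cells hold long strings. Storing the history of a cell as a list of timed changes is the basis of the nondeterministic logarithmic-space algorithm of Ollinger and Theyssier \cite[Proposition 6]{OT}, and is related to Hennie's crossing sequences \cite{Hennie}. We need a deterministic algorithm. Cutting where a count is maximal recalls Meyer auf der Heide's simulation of black-white pebbling by black pebbling \cite{MadH}.

\subsection{How to read this paper}
Section \ref{ssys} gives the definitions and the theorem, and Section \ref{sagents} introduces agents. Sections \ref{sboot}--\ref{sint} prove completeness. Sections \ref{slc} and \ref{sind} prove soundness and can be read directly after Section \ref{sagents}. Besides textbook facts about $\pa$ and Turing machines, the only result we import is the completeness of the underlying pure logic (Theorem \ref{logic}). We use no lemma of \cite{partI} or \cite{partII}, and we do not use the preservation theorem of \cite{cl12}.

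\section{The system \texorpdfstring{$\CLA$}{CLA11}}\label{ssys}
The definitions in this section are those of \cite{cl12,partI}, in the form in which we need them.

\subsection{Language and games}
Formulas are built from $0,{}',+,\times,=$ with the classical operators and $\sqcap,\sqcup,\ada,\ade$. Negation applies to atoms only. Its other uses, and $\to$, are abbreviations by De Morgan's laws, with $\sqcap$ dual to $\sqcup$ and $\ada$ dual to $\ade$. Atoms (including $\top$ and $\bot$) and negated atoms are {\bf literals}. A formula without choice operators is {\bf elementary}. Binary numerals are called {\bf constants}, and may be substituted for free variables. We write $\ada F$ and $\forall F$ for the closures of $F$.

A sentence $X$ is a game between the machine $\top$ and Environment $\bot$. The occurrences of $\sqcup,\ade$ belong to $\top$, and those of $\sqcap,\ada$ to $\bot$. A move {\bf resolves} an occurrence by selecting a component or a constant. An occurrence is {\bf open} if it is unresolved and all choice occurrences above it are resolved, the connectives among them in its direction. A move is {\bf legal} if it resolves an open occurrence belonging to the mover. It is written as an address followed by the selection. The address depends only on the occurrence, and distinct open occurrences have distinct addresses.

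A {\bf position} is a finite sequence of moves, each labeled with its player. A legal position {\bf brings $X$ down to} the formula in which every resolved subformula is replaced by the selected component or instance. The {\bf elementarization} $\elz F$ of $F$ replaces the outermost choice subformulas by $\top$ if they begin with $\sqcap,\ada$, and by $\bot$ if they begin with $\sqcup,\ade$. A legal position that brings $X$ down to $F$ is {\bf won} (by $\top$) iff $\elz F$ is true in the standard model. A player who makes the first illegal move loses. A {\bf problem} is a game given in this way by some sentence, which is said to {\bf represent} it.

\subsection{Machines}
An {\bf HPM} is a deterministic Turing machine with work tapes, a read-only run tape showing the current position, and a write-only buffer. When it enters a move state, the content of the buffer becomes its next move and the buffer is emptied. Environment may add any finite number of moves at any step. The HPM is a {\bf solution} of $X$ if it wins every play.

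At any moment, the {\bf background} $\ell$ is the greatest length of a constant chosen by Environment so far, or $0$ if there is none. A solution has {\bf tricomplexity} $(a,s,t)$ if the following holds whenever Environment plays legally. The constants in the machine's moves have length at most $a(\ell)$. It has used at most $s(\ell)$ cells of any work tape. Each of its moves comes at most $t(\ell)$ steps after the preceding move of either player, or after the start if there is no such move.

\subsection{Peano arithmetic and bounds}
A {\bf pterm} is an elementary formula that $\pa$ proves to define a total function. We write pterms as terms. They are closed under composition, definition by cases and primitive recursion. We write $|x|$ for the binary length of $x$, with $|0|=0$, and $\bit(y,x)$ for ``the coefficient of $2^y$ in $x$ is $1$''. The expression $\fb|\vec s|$ stands for $\fb(|s_1|,\ldots,|s_n|)$.

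A {\bf bound} is a pterm that is monotone in the standard model. A {\bf boundclass} is a set of bounds closed under renaming variables and identifying argument variables. We write $\fb\preceq\fc$ if $\fb\le\fc$ at all arguments in the standard model, and $\fb\preceq\mathcal B$ if $\fb\preceq\fc$ for some $\fc\in\mathcal B$.

Put $\ada|z|\le\fp\,H=\ada z(|z|\le\fp\to H)$ and $\ade|z|\le\fp\,H=\ade z(|z|\le\fp\wedge H)$, and call $|z|\le\fp$ the {\bf guard}. A formula $F$ is {\bf $\mathcal B$-bounded} if each of its choice quantifiers has a guard $|z|\le\fc|\vec v|$, where $\fc\in\mathcal B$ and $z,\vec v$ are distinct variables not bound by $\forall$ or $\exists$ in $F$.

Fix a triple $\mathcal R=(\Ra,\Rs,\Rt)$ of boundclasses. An {\bf $\mathcal R$ tricomplexity solution} is a solution whose tricomplexity is given by bounds from the respective classes, with all their arguments set to $\ell$.

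\subsection{The logic \texorpdfstring{$\cltw$}{CL12}}
This calculus derives sequents $G_1,\ldots,G_m\intimpl H$. A {\bf surface} occurrence is one that is not in the scope of a choice operator. The rules are as follows.
\begin{itemize}
\item {\bf Choose}. The premise comes from the conclusion by resolving a surface $\sqcup,\ade$ of $H$ or a surface $\sqcap,\ada$ of some $G_j$. A quantifier is resolved by a constant, or by a variable with no bound occurrence in the premise.
\item {\bf Replicate}. The premise has an additional copy of some $G_j$.
\item {\bf Wait}. The formula $\elz{G_1}\wedge\cdots\wedge\elz{G_m}\to\elz H$ is classically valid. The premises include the result of every way of resolving one surface $\sqcap,\ada$ of $H$ or one surface $\sqcup,\ade$ of some $G_j$. Here a quantifier is resolved by one variable not occurring in the conclusion.
\end{itemize}
In the game of a sequent, the machine plays $H$. It may also open copies of the {\bf resources} $G_j$, in which it takes the role of $\bot$ against a {\bf provider}. It wins if it wins $H$ or some provider loses. (It may also fork a copy, which our strategies will not do.)

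\begin{thm}[{\cite{lbcs}; \cite[Theorem 8.2]{cl12}}]\label{logic}
If one machine wins a sequent under every interpretation of its nonlogical symbols, then the sequent is provable in $\cltw$.
\end{thm}

\subsection{Axioms and rules}
From now on, a formula with free variables that appears as an axiom, premise, conclusion or theorem stands for its $\ada$-closure. Let $\mathcal A$ be a set of sentences. The axioms of $\thr$ are those of $\pa$ (with their usual $\forall$-closures), the members of $\mathcal A$, and
\[
\ade y\,(y=x'),\qquad \ade y\,(y=|x|),\qquad \bit(y,x)\sqcup\neg\bit(y,x).
\]
There are three rules. {\bf Logical Consequence} (LC) infers a sentence $F$ from sentences $E_1,\ldots,E_n$ when $\cltw$ proves $E_1,\ldots,E_n\intimpl F$. {\bf Induction} is
\begin{equation}\label{ind}
\frac{F(0)\qquad F(x)\to F(x')}{x\le\fb|\vec s|\to F(x)},
\end{equation}
where $F(x)$ is $\Rs$-bounded and $\fb\in\Rt$. {\bf Comprehension} is
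\begin{equation}\label{comp}
\frac{p(y)\sqcup\neg p(y)}{\ade|x|\le\fb|\vec s|\ \forall y<\fb|\vec s|\,\bigl(\bit(y,x)\leftrightarrow p(y)\bigr)},
\end{equation}
where $p(y)$ is elementary and does not contain $x$, and $\fb\in\Ra$. In each rule the displayed variables are distinct.

As usual, the lines of a proof carry their justifications. In an {\bf extended proof}, each use of LC also carries its $\cltw$-proof. We write $\mathcal A!$ for $\mathcal A$ together with all true elementary sentences.

\subsection{Regularity}
\begin{defi}\label{reg}
The theory $\thr$ is {\bf regular} if the following conditions hold.
\begin{enumerate}
\item For each bound $\fb$ in any of the three classes, $\ade z\,(z=\fb|\vec s|)$ has an $\mathcal R$ tricomplexity solution, which can be found effectively from $\fb$.
\item $x\preceq\Ra$, $|x|\preceq\Rs$, and $x^j\preceq\Rt$ for all $j\ge1$.
\item Each class contains $0$ and is closed under $'$ and $+$. The class $\Rt$ is also closed under $\times$.
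\item If $\fb$ lies in one of the classes $\mathcal B$ and $\fc_1,\ldots,\fc_n\in\Ra\cup\Rs$, then $\fb(\fc_1,\ldots,\fc_n)\preceq\mathcal B$.
\item Every triple in $\Ra\times\Rs\times\Rt$ with common argument variables is dominated componentwise by such a triple $(\fa,\fs,\ft)$ with $|\ft|\preceq\fs\preceq\fa\preceq\ft$.
\item Each member of $\mathcal A$ has an $\mathcal R$ tricomplexity solution, which can be found effectively.
\item For each bound $\fb$ in any of the three classes, $\thr\vdash\ade z\,(z=\fb|\vec s|)$.
\end{enumerate}
\end{defi}

\subsection{Main result}
\begin{thm}[{Japaridze \cite[Theorem 2.6]{partI}, \cite{partII}}]\label{main}
Let $\thr$ be regular.
\begin{enumerate}
\item {\bf Extensional adequacy:} The problems with $\mathcal R$ tricomplexity solutions are exactly those represented by theorems of $\thr$.
\item {\bf Intensional adequacy:} The sentences with $\mathcal R$ tricomplexity solutions are exactly the theorems of $\thrs$.
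\item {\bf Constructive soundness:} From an extended $\thrs$-proof of a sentence, one can effectively construct an $\mathcal R$ tricomplexity solution of that sentence.
\end{enumerate}
\end{thm}

\begin{proof}
Clause 3 is proved in Sections \ref{slc} and \ref{sind}. It gives soundness in clauses 1 and 2, since every proof in either theory can be made into an extended $\thrs$-proof. Completeness in clauses 1 and 2 is proved in Sections \ref{sext} and \ref{sint}.
\end{proof}

The theory $\thr$ is assumed to be regular for the rest of the paper.

\section{Algorithms and agents}\label{sagents}

\subsection{Growth rates}
Let $\Amp$, $\Spa$ and $\Tim$ be the sets of functions dominated by unary members of $\Ra$, $\Rs$ and $\Rt$. We use them as one uses $O$-notation. Thus a quantity is $\Spa(n)$ if it is at most $s(n)$ for some fixed $s\in\Spa$.

\begin{fact}\label{growth}\leavevmode
\begin{enumerate}
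\item The three sets contain the constant functions and are closed under sums, and $\Tim$ is closed under products. Also, $n$ is $\Amp(n)$ and $|n|$ is $\Spa(n)$.
\item Each of the three sets is closed under substitution of an argument that is $\Amp(n)$.
\item $\Spa\subseteq\Amp\subseteq\Tim$, and a number that is $\Tim(n)$ has length $\Spa(n)$.
\item Let $n$ be the written length of a nonempty tuple $\vec u$ of fixed arity. A quantity is $\Amp(n)$ iff it is at most $\fb|\vec u|$ for some $\fb\in\Ra$. The same holds for space and time.
\end{enumerate}
\end{fact}

\begin{proof}
Clause 1 follows from conditions 2 and 3 of Definition \ref{reg}, clause 2 from condition 4 and monotonicity, and clause 3 from condition 5. For ``if'' in clause 4, identify the variables of $\fb$. For ``only if'', $n$ is at most linear in $\max_i|u_i|$. So by clause 2 the quantity is at most $\fc(\max_i|u_i|)$ for a unary $\fc$ in the class, and we take $\fb(\vec u)=\sum_i\fc(u_i)$.
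\end{proof}

We use these rules without further mention.

\subsection{Efficient algorithms}
An {\bf algorithm} is a deterministic Turing machine with read-only input, write-only output and two halting states, {\bf success} and {\bf failure}. The output of a failing computation is ignored. The algorithm is {\bf efficient} on a set of inputs if, on each of them, with $n$ the length of the input,
\begin{itemize}
\item it halts and uses space $\Spa(n)$;
\item if it succeeds, then it takes time $\Tim(n)$ and its output has length $\Amp(n)$.
\end{itemize}
Failure may be slow, although it takes at most $2^{\Spa(n)}$ steps because no configuration can repeat. We allow slow failure because clause 3 of the theorem gives us machines without their bounds, so we cannot use timeouts.

\begin{lemma}\label{closure}
The following constructions give efficient algorithms. They are effective and require no knowledge of the bounds.
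\begin{enumerate}
\item {\bf Composition.} Run an efficient algorithm on the input together with the outputs of a fixed number of efficient algorithms, and fail if one of those fails.
\item {\bf Race.} Run a fixed number of efficient algorithms in parallel. Return the index and output of the first to succeed, and fail if all fail.
\item {\bf Stopping.} Take an algorithm that would be efficient except that it may run forever, and turn its infinite computations into failures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Run the inner algorithms, discarding their output, to see whether they succeed. Then run the outer one, and rerun an inner one whenever a symbol of its output is needed. The outer input has length $\Amp(n)$, so the outer work tapes and a pointer into that input take space $\Spa(n)$. The time of a successful computation is a product of quantities that are $\Tim(n)$.

(2) Interleave the steps, discarding the output, and then rerun the winner.

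(3) Count the steps. A machine that has visited $m$ work cells has been in at most $2^{c(m+|n|+1)}$ distinct configurations, where $c$ can be computed from its program. Once the count exceeds this number, the machine is in a loop, and we fail. The counter has length $\Spa(n)$.
\end{proof}

\subsection{Delayed moves}
\begin{lemma}\label{delay}
Suppose two parties take the two roles in a sentence, each keeping a private copy of the play. Each makes only moves that are legal in its own copy. Each enters the moves of the other in order, after arbitrary delays, and possibly with different constants. Then every move is legal when it is entered.
\end{lemma}

\begin{proof}
Suppose the sender resolves an occurrence $o$. All choice occurrences above $o$ were then resolved in the sender's copy, the connectives in the direction of $o$. Each of these choices was made by the receiver, or is an earlier move of the sender. In either case it is in the receiver's copy before the move at $o$ is entered. Only the sender can resolve $o$, and it does so once. Hence $o$ is open at that moment.
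\end{proof}

If no constants are changed and all moves have been entered, the two copies bring the sentence down to the same formula, so they have the same winner.

\subsection{Agents}
\begin{defi}\label{agent}
An {\bf agent} for a sentence $X$ consists of an initial state, two algorithms \Hear\ and \Act, and a number $d$, its {\bf depth}. A {\bf state} is a string containing a legal position of $X$, which is empty in the initial state. A {\bf transition} leads from $q$ to $\Hear(q,\beta)$, where $\beta$ is a legal $\bot$-move in the position of $q$, or to $\Act(q)$ if that computation succeeds. We require the following for all states $q$ {\bf reachable} by transitions from the initial state.
\begin{enumerate}
\item $\Hear(q,\beta)$ succeeds and adds $\beta$ to the position. A successful $\Act(q)$ adds one legal $\top$-move or leaves the position unchanged.
\item If $\Act(q)$ fails, then the position of $q$ is won.
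\item No sequence of transitions from the initial state is longer than $d$.
\item \Hear\ and \Act\ are efficient on these inputs.
\end{enumerate}
\end{defi}

A {\bf trace} is a list of successive transitions from the initial state, each recorded only as ``act'' or ``hear $\beta$''. The state after a trace is obtained by composing at most $d$ algorithms, so it can be computed efficiently from the trace.

\begin{lemma}\label{equiv}
An $\mathcal R$ tricomplexity solution of $X$ can be effectively converted into an agent for $X$, and conversely. The agent can be chosen so that its states are just positions and every successful \Act\ makes a move.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be such a solution. The states are positions, \Hear\ appends its move, and $d$ is the number of choice occurrences in $X$. Given $\Gamma$, consider the play of $\mathcal M$ in which Environment makes just the $\bot$-moves of $\Gamma$, as early as possible. That is, it makes each block of them right after the preceding $\top$-move (or the start), ahead of the next move of $\mathcal M$. The algorithm \Act\ simulates this play until $\mathcal M$ makes a move beyond those in $\Gamma$, and outputs $\Gamma$ followed by that move.

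For reachable $\Gamma$, this play does begin with $\Gamma$. Indeed, a successful \Act\ does not change the play, and \Hear\ does not change it up to the last $\top$-move of $\Gamma$. So the simulation can read the run tape from its own input, and stores only the work tapes and a few pointers. It ignores the buffer until $\mathcal M$ has made its last move in $\Gamma$, and from then on sends buffered symbols to the output. A further move, if there is one, is legal, has length $\Amp(n)$, and comes within $\Tim(n)$ steps in all. If there is none, the play ends in $\Gamma$, which is therefore won. Lemma \ref{closure}(3) turns this case into failure.

Conversely, suppose an agent is given. Our HPM remembers the current trace, with each heard move replaced by its ordinal number on the run tape. This is a bounded amount of information. Whenever the run tape shows an unheard move of Environment, the HPM adds the earliest one to the trace. Otherwise it runs the composite algorithm that applies \Act\ to the state after the trace. It discards the output, and scans the run tape after each step.
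\begin{itemize}
\item If a new move of Environment appears, it abandons the computation.
\item If the computation fails, it keeps scanning until such a move appears.
\item If the computation succeeds, it adds ``act'' to the trace. If this transition makes a move, it recomputes that move into the buffer and makes it.
\end{itemize}
Suppose Environment plays legally. By Lemma \ref{delay}, the moves heard and the moves made are legal. The trace eventually stops growing. At that point all moves have been heard and \Act\ fails, so the HPM wins.

The trace, written in full, has length $O(\ell+1)$. Hence the moves and the run tape have length $\Amp(\ell)$, and the space used is $\Spa(\ell)$. Between a move of the HPM and the preceding move of either player there are at most $2d$ successful computations, and the time needed to notice that one computation must be abandoned. With the scans included, this is $\Tim(\ell)$.
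\end{proof}

\begin{fact}\label{functions}
An agent for $\ade z\,(z=f(\vec x))$ or for $p(\vec x)\sqcup\neg p(\vec x)$ effectively yields an efficient algorithm that always succeeds and computes $f$ or decides $p$. The converse also holds.
\end{fact}

\begin{proof}
Let the agent hear the arguments, and apply \Act\ until it moves. It cannot fail earlier, since the position is not yet won. Its answer is correct, since further applications of \Act\ must end in failure. For the converse, \Act\ fails unless all arguments have been heard and the answer is still missing. In that case it computes the answer and moves.
\end{proof}

In particular, by condition 1 of Definition \ref{reg}, we can effectively find an efficient algorithm for each function $\fb|\vec s|$ with $\fb$ in one of the three classes.

\section{Bootstrapping \texorpdfstring{$\thr$}{CLA11}}\label{sboot}

\subsection{Reasoning in the theory}
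Every theorem of $\pa$ follows from the axioms by LC. By Theorem \ref{logic}, we may prove a formula by describing a strategy that wins it, under every interpretation, from finitely many theorems used as resources. We may assume that providers answer, and answer correctly, since otherwise we win anyway.

Call a pterm $\fp$ {\bf available} if $\thr\vdash\ade z\,(z=\fp)$, and an elementary formula $p$ {\bf available} if $\thr\vdash p\sqcup\neg p$. A function or relation on the natural numbers is {\bf available} if some available pterm or formula denotes it in the standard model. The theory is not required to prove that it does.

The variables, $0$, $x'$, $|x|$ and $\bit(y,x)$ are available. So is $\fb|\vec s|$ for each bound in the three classes, by condition 7 of Definition \ref{reg}. Availability is preserved by substitution, Boolean connectives and definition by cases. In each case the strategy asks for the values of the parts in turn.

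\subsection{Bit definitions}
Write $[\,y<N:p(y)\,]$ for the sum of all $2^y$ such that $y<N$ and $p(y)$.

\begin{fact}\label{bits}
If $p$ is available and $\fa\in\Ra$, then the pterm $[\,y<\fa|\vec u|:p\,]$ is available.
\end{fact}

\begin{proof}
Apply Comprehension. $\pa$ proves that the number it supplies is this sum.
\end{proof}

\subsection{Comparison}
\begin{fact}\label{compare}
There is an available formula $\Le(z,m)$ that is equivalent to $z\le m$ in the standard model, and such that $\pa\vdash\forall(\Le(z,m)\to z\le m)$.
\end{fact}

\begin{proof}
Choose $\fa\in\Ra$ and $\ft\in\Rt$ so that $N=\fa(|z|,|m|)$ and $K=\ft(|z|,|m|)$ satisfy $|z|,|m|<N\le K$ in the standard model. The formula $v<N$ is available, because $\pa$ proves it equivalent to $\bit(v,[\,y<N:\top\,])$.

Let $q(y)$ be $(z\bmod 2^y)\le(m\bmod 2^y)$, and use Induction up to $K$ on $q(y)\sqcup\neg q(y)$. For the basis, choose $q(0)$. For the step, look up bit $y$ of $z$ and of $m$. If they differ, they decide $q(y')$. If they agree, copy the choice made in the antecedent. Taking $y=K$ in the conclusion shows that $q(K)$ is available. Put
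\[
\Le(z,m)\ =\ |z|<N\ \wedge\ \neg(K<N)\ \wedge\ q(K).
\]
In $\pa$, this gives $|z|<K$, and hence $z=z\bmod 2^K\le m\bmod 2^K\le m$. In the standard model the first two conjuncts always hold, and the third says $z\le m$.
\end{proof}

Thus the relations $\le$ and $=$ are available.

\subsection{Iteration}
\begin{fact}\label{iterate}
Let $g_1,\ldots,g_r$ be available functions, $\fs\in\Rs$ and $\ft\in\Rt$. Define $r$-tuples by $\vec w_0=\vec 0$ and $\vec w_{y+1}=\vec g(\vec w_y,\vec u)$. There are available functions of $\vec u$ that give $\vec w_{\ft|\vec u|}$ whenever all components of all the $\vec w_y$ have length at most $\fs|\vec u|$.
\end{fact}

\begin{proof}
Take available pterms $\fg_i$ for the $g_i$. Let $\fg_i^*$ be $\fg_i$ if $\Le(|\fg_i|,\fs|\vec u|)$, and $0$ otherwise. These pterms are available, and $\pa$ proves $|\fg^*_i|\le\fs|\vec u|$. Let $\vec\fh(y,\vec u)$ be pterms for the $y$th iterate of $\vec\fg^{\,*}$ from $\vec0$. Use Induction up to $\ft|\vec u|$ on the $\Rs$-bounded formula
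\[
\ade|w_1|\le\fs|\vec u|\ \cdots\ \ade|w_r|\le\fs|\vec u|\ \bigl(\vec w=\vec\fh(y,\vec u)\bigr).
\]
For the basis, choose zeros. For the step, wait for $\vec w$ in the antecedent and choose $\vec\fg^{\,*}(\vec w,\vec u)$. Taking $y=\ft|\vec u|$ in the conclusion shows that the pterms $\vec\fh(\ft|\vec u|,\vec u)$ are available. Under the stated condition on lengths, the test $\Le$ always passes in the standard model, so they have the required values.
\end{proof}

\subsection{Simulation}
\begin{lemma}\label{simulate}
Let $M$ be an algorithm with numerical output that is efficient on a set $D$ of tuples of numbers, of fixed arity. Some available function equals the output of $M$ at each $\vec u\in D$ where $M$ succeeds, and equals $0$ at each $\vec u\in D$ where $M$ fails.
\end{lemma}

\begin{proof}
We may assume that $\vec u$ is nonempty, by adding a dummy argument. The whole argument takes place in the standard model.

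Suppose first that the output is one bit. By the usual simulations, we may assume that each argument is on its own tape with the least significant bit first, and that the work tapes are binary and initially zero. We also let $M$ record its output in its halting state, and stay in that state. A configuration is then a tuple of numbers: the control state, the head positions and the contents of the work tapes. The initial configuration is $\vec 0$.

By Fact \ref{growth}(4), choose $\fs,\ft,\fa$ in the respective classes with the following properties on $D$. The lengths of these numbers, and the positions of the work-tape heads, are at most $\fs|\vec u|$. Successful computations take at most $\ft|\vec u|$ steps. The number $N=\fa|\vec u|$ exceeds $\fs|\vec u|$.

One step of $M$ is given by available functions of the configuration and $\vec u$:
\begin{itemize}
\item A cell is read with $\bit$, and the ends of the tapes are detected by comparison with $0$ and $|u_j|$.
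\item Writing $b$ in cell $i$ of $w$ gives $[\,y<N:(y=i\wedge b=1)\vee(y\ne i\wedge\bit(y,w))\,]$.
\item A head moves from $i$ to $i+1$ by the successor function. If $i>0$, it moves to $i-1=c(c(i)+1)$, where $c(v)=[\,y<N:\neg\bit(y,v)\,]$, which is $2^N-1-v$ for $v<2^N$.
\item The transition table is a finite definition by cases.
\end{itemize}
Fact \ref{iterate} gives the configuration after $\ft|\vec u|$ steps. Return $1$ if it shows success with output $1$, and $0$ otherwise.

In general, apply this case to the efficient algorithm that takes $(y,\vec u)$, runs $M$ on $\vec u$, and returns bit $y$ of the output. This gives an available $f(y,\vec u)$. The required function is $[\,y<\fa|\vec u|:f(y,\vec u)=1\,]$, where now $\fa\in\Ra$ is chosen to bound the length of the output of $M$.
\end{proof}

\section{Extensional completeness}\label{sext}
Fix a sentence $X$ with an $\mathcal R$ tricomplexity solution. By Lemma \ref{equiv}, fix an agent for $X$ whose states are positions and whose every successful \Act\ makes a move. We shall find a theorem of $\thr$ that represents the same problem as $X$.

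\subsection{The sentence \texorpdfstring{$\W$}{W}}
The {\bf type} of a move is the move with its constant, if any, left unspecified. A {\bf shape} $\pi$ is a legal position with its constants replaced by distinct new variables $\vec y$. There are finitely many shapes. Write $\pi(\vec c)$ for the position with constants $\vec c$, and $X_\pi(\vec y)$ for the formula to which $\pi$ brings $X$ down. Write $\pi\mu$ for the extension of $\pi$ by a move of type $\mu$.

For each $\pi$, apply Lemma \ref{simulate} on the set of those $\vec c$ for which $\pi(\vec c)$ is reachable. We obtain an available formula $p_{\pi,\mu}(\vec y)$ for each type $\mu$ of a legal $\top$-move after $\pi$, and an available pterm $\fh_\pi(\vec y)$, with the following property. For reachable $\pi(\vec c)$, the formula $p_{\pi,\mu}(\vec c)$ is true iff $\Act(\pi(\vec c))$ makes a move of type $\mu$. If that move has a constant, the constant is $\fh_\pi(\vec c)$.

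Define elementary formulas $r_\pi$ by recursion. For the empty shape take $\top$. If $\mu$ is a move of Environment, put $r_{\pi\mu}=r_\pi$. If $\mu$ is a move of the machine, put
\[
r_{\pi\mu}\ =\ r_\pi(\vec y)\wedge p_{\pi,\mu}(\vec y)\wedge z=\fh_\pi(\vec y),
\]
where $z$ is the new variable of $\pi\mu$. The last conjunct is omitted if there is no new variable. Let
\[
\W\ =\ \bigwedge_\pi\ \forall\Bigl(r_\pi\wedge\bigwedge_\mu\neg p_{\pi,\mu}\ \to\ \elz{X_\pi}\Bigr).
\]

\begin{fact}\label{Wtrue}
$\W$ is true.
\end{fact}

\begin{proof}
By induction on $\pi$, if $r_\pi(\vec c)$ is true then $\pi(\vec c)$ is reachable. If also no $p_{\pi,\mu}(\vec c)$ is true, then \Act\ fails there, so the position is won.
\end{proof}

\subsection{The overline translation}
Let $\overline X$ be $X$ with every literal $L$ replaced by $\W\to L$. This changes neither the choice occurrences nor their addresses. Since $\W$ is true, it does not change the winner of any position either. So $\overline X$ and $X$ represent the same problem, and the next lemma proves extensional completeness.

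\begin{lemma}\label{overline}
$\thr\vdash\overline X$.
\end{lemma}

\begin{proof}
Our resources are the finitely many theorems saying that the $p_{\pi,\mu}$ and $\fh_\pi$ are available. The following strategy works under every interpretation. We keep a private copy $\pi(\vec c)$ of the play, as in Lemma \ref{delay}, and maintain the truth of $r_\pi(\vec c)$.

Ask which of the $p_{\pi,\mu}(\vec c)$ hold. If one does, ask for $\fh_\pi(\vec c)$, make the corresponding move of type $\mu$, and start again. If none does, then $\W\to\elz{X_\pi(\vec c)}$ holds by pure logic. Let $e_\pi$ be the truth value that $\elz{X_\pi}$ takes when all literals inherited from $X$ are made true. It depends only on $\pi$.

{\em Case 1: $e_\pi$ is true.} If $\W$ holds, then $\elz{\overline X_\pi(\vec c)}$ is equivalent to $\elz{X_\pi(\vec c)}$, which is true. If $\W$ does not hold, then $\elz{\overline X_\pi(\vec c)}$ has the value $e_\pi$. So our copy is won in either case. Wait until there is a move of Environment to enter, enter it, and start again.

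{\em Case 2: $e_\pi$ is false.} Literals occur only positively, so $\elz{X_\pi(\vec c)}$ is false. Hence $\W$ is false, and every $\W\to L$ is true. From now on, enter all moves of Environment, and resolve each open $\sqcup$ or $\ade$ by the left component or by $0$. The final position has no open occurrence of ours, so it is won.

There are only finitely many moves, so the strategy ends up waiting in a won position with all moves entered. By Theorem \ref{logic}, $\overline X$ follows from the resources by LC.
\end{proof}

\section{Intensional completeness}\label{sint}
Let $X$ and $\W$ be as in Section \ref{sext}.

\begin{lemma}
$\thrs\vdash X$.
\end{lemma}

\begin{proof}
By Fact \ref{Wtrue}, $\W$ is an axiom of $\thrs$. Add it to the resources of Lemma \ref{overline}, and play $X$ by the same strategy. When no $p_{\pi,\mu}(\vec c)$ holds, $\W$ gives $\elz{X_\pi(\vec c)}$, so we can always wait as in Case 1.
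\end{proof}

\section{Soundness of Logical Consequence and Comprehension}\label{slc}
We now show that each rule effectively transforms agents for its premises into an agent for its conclusion.

\subsection{Logical Consequence}
\begin{lemma}\label{lc}
From a $\cltw$-proof of a sequent $E_1,\ldots,E_n\intimpl F$ of sentences, and agents for $E_1,\ldots,E_n$, one can effectively construct an agent for $F$.
\end{lemma}

\begin{proof}
The new agent walks from the end of the proof towards its leaves. Its state consists of
\begin{itemize}
\item a position $\Gamma$ of $F$, and a queue of the $\bot$-moves of $\Gamma$ not yet processed;
\item a sequent $G_1,\ldots,G_m\intimpl H$ of the proof, and an assignment $e$ of constants to the variables of the proof;
\item for each $j\le m$, a reachable state $q_j$ of one of the given agents.
\end{itemize}
The invariant is that the position of $q_j$ brings its sentence down to $G_j[e]$, and that the moves of $\Gamma$ outside the queue bring $F$ down to $H[e]$. We start with the last sequent, the initial states, and $e$ identically $0$. \Hear\ appends its move to $\Gamma$ and to the queue. \Act\ depends on the rule by which the current sequent was derived.

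For Replicate, it duplicates the relevant $q_j$ and passes to the premise. For Choose, it takes the indicated move, evaluating a variable by $e$. It makes that move in $\Gamma$ if the choice is in $H$, and lets $q_j$ hear it if the choice is in $G_j$. It then passes to the premise.

For Wait, it removes the first move from the queue if there is one. Otherwise it races the computations $\Act(q_j)$ and replaces the winning $q_j$ by its successor. A move obtained in either way resolves a surface $\sqcap,\ada$ of $H$ or a surface $\sqcup,\ade$ of some $G_j$. The agent then passes to the corresponding premise, and assigns the chosen constant, if any, to the new variable. If the queue is empty and all $\Act(q_j)$ fail, it fails.

The invariant is preserved, and Lemma \ref{delay} gives legality. On failure, all $\elz{G_j[e]}$ are true. By the validity condition of Wait, so is $\elz{H[e]}$, and hence $\Gamma$ is won. Efficiency follows from Lemma \ref{closure}.

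Finally, let the proof have $h$ lines and let $d$ bound the given depths. There are at most $n+h$ states $q_j$, and each successful \Act\ passes to a premise or advances one of them. So the depth is at most $h+(n+h)d$ plus the number of choice occurrences in $F$.
\end{proof}

\subsection{Comprehension}
\begin{lemma}\label{lcomp}
From an agent for the premise of \eqref{comp}, one can effectively construct an agent for its conclusion.
\end{lemma}

\begin{proof}
Fact \ref{functions} gives efficient algorithms for $p$ and for $N=\fb|\vec s|$. Once the free variables of the conclusion have values, of total length $n$, compute and store $N$. It is $\Amp(n)$, so its length is $\Spa(n)$. Then print the truth values of $p(N-1),\ldots,p(0)$ as bits, omitting leading zeros. This is an efficient algorithm for the required constant $x$. The agent's \Act\ chooses this constant when it is due, and fails in all other positions.
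\end{proof}

\section{Soundness of Induction}\label{sind}

\subsection{Lines of cells}
Consider cells $0,\ldots,k$. At each time $\tau=0,1,\ldots$, cell $i$ has a {\bf log} $L_i(\tau)$, which is a list of entries stamped with times. The log $L_i(0)$ is empty, and $L_i(\tau+1)$ is $L_i(\tau)$ with at most one new entry, stamped $\tau+1$. Let $L_{-1}$ and $L_{k+1}$ always be empty. A {\bf local rule} is a subroutine that computes $L_i(\tau+1)$ from $i$, $\tau$, $L_{i-1}(\tau)$, $L_i(\tau)$ and $L_{i+1}(\tau)$.

\begin{lemma}\label{line}
Suppose the logs obey a local rule and never have more than $d$ entries. For $\tau\ge1$, the log $L_p(\tau)$ can be computed with at most $(4(k+1)\tau)^d$ calls to the rule, storing $O(d)$ logs and counters at a time. All logs stored or passed to the rule are actual logs of times at most $\tau$.
\end{lemma}

\begin{proof}
We define procedures $\Find_j(l,r,p,\tau)$, for $l\le p\le r$, by recursion on $j$. Such a procedure is given the boundary logs $L_l(\tau)$ and $L_r(\tau)$. It returns $L_p(\tau)$, under the promise that
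\begin{equation}\label{promise}
\text{every cell strictly between $l$ and $r$ has at most $j$ entries at time $\tau$.}
\end{equation}
The algorithm we want is $\Find_d(-1,k+1,p,\tau)$.

If $p$ is $l$ or $r$, the answer is given. Otherwise, if $j=0$ or $\tau=0$, the answer is the empty log. In the remaining case, perform rounds $\sigma=1,\ldots,\tau$. In round $\sigma$, go through the cells $i$ strictly between the current $l$ and $r$, in increasing order, and do the following.
\begin{enumerate}
\item Obtain the logs of $i-1$, $i$ and $i+1$ at time $\sigma-1$ by three calls to $\Find_{j-1}(l,r,\cdot\,,\sigma-1)$. The boundary logs for these calls are obtained by deleting later entries. Apply the local rule to get $L_i(\sigma)$.
\item If $i=p$, and either $\sigma=\tau$ or $L_i(\sigma)$ has $j$ entries, return $L_i(\sigma)$.
\item If $i\ne p$ and $L_i(\sigma)$ has $j$ entries, make $i$ a boundary, with boundary log $L_i(\sigma)$. It replaces $l$ if $i<p$, and $r$ if $i>p$.
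\end{enumerate}

By \eqref{promise}, a log with $j$ entries does not change again up to time $\tau$. So the answer in step 2 and the new boundary log in step 3 are correct. Throughout round $\sigma$, every cell strictly between $l$ and $r$ has fewer than $j$ entries at time $\sigma-1$. This is clear for $\sigma=1$, and steps 2 and 3 of each round ensure it for the next. Hence the calls in step 1 satisfy their promise. The cell $p$ stays strictly between $l$ and $r$, so an answer is returned by round $\tau$.

Each level of the recursion stores a bounded number of logs and counters. The number $C_j$ of calls to the rule satisfies $C_0=0$ and $C_j\le(k+1)\tau\,(3C_{j-1}+1)$, which gives the stated bound.
\end{proof}

For fixed $d$, the bookkeeping takes time polynomial in $k$, $\tau$ and the length of a log.

\subsection{The line of agents}
The next three subsections, together with this one, prove the following lemma.

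\begin{lemma}\label{lind}
From agents for the premises of \eqref{ind}, one can effectively construct an agent for its conclusion.
\end{lemma}

Let $d$ bound the depths of the two given agents. The new agent first hears the values of the free variables of the conclusion, which we call the {\bf parameters}. Let $k$ be the value of $x$. While some parameter is missing, or if $k>\fb|\vec s|$, the position is won and \Act\ fails. These conditions can be tested efficiently. So assume that all parameters are known and $k\le\fb|\vec s|$. We must win $F(k)$. Below, $n$ is the length of the new agent's state, which contains the parameters. Thus $k$ is $\Tim(n)$ and $|k|$ is $\Spa(n)$.

Let cell $0$ be the agent for $F(0)$, after it has heard the parameters that it needs. For $1\le i\le k$, let cell $i$ be the agent for $F(x)\to F(x')$, after it has heard the parameters that it needs, with $i-1$ in place of $k$. For $i<k$, cells $i$ and $i+1$ play $F(i)$ against each other, with cell $i$ in the role of $\top$. Cell $k$ plays $F(k)$ against Environment, which is its upper neighbor. Each party has its own copy of each of its plays. Moves will be heard in order, so Lemma \ref{delay} applies.

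\subsection{Clipping}
Suppose a cell is to hear a constant $c$ for a quantifier with guard $|z|\le\fc|\vec v|$. The variables $\vec v$ are not bound by $\forall$ or $\exists$, and the quantifier is open, so they already have values in that cell's copy. Let $m=\fc|\vec v|$ for these values. If $|c|>m$, we let the cell hear $2^m$ instead of $c$. We call this {\bf clipping}.

\begin{fact}\label{same}
When all moves in $F(i)$ have been heard, its two copies have the same winner.
\end{fact}

\begin{proof}
The copies resolve the same occurrences, and agree at connectives. Descend through $F(i)$ from the root. At a resolved quantifier above which all choices agree, $m$ is the same in both copies. So either the two constants agree, or both violate the guard. In the second case, whatever is chosen further down, the subformula has a true elementarization in both copies (for $\ada$) or a false one in both (for $\ade$). Hence the two elementarizations of $F(i)$ have the same truth value.
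\end{proof}

\begin{fact}\label{small}
The states of all cells have length $\Amp(n)$, and the clipped constants that they hear have length $\Spa(n)$. These estimates depend only on the parameters, and are uniform in the cell.
\end{fact}

\begin{proof}
Use induction on the number of transitions that a cell has made, which is at most $d$. After hearing the parameters, its state has length $\Amp(n)$. If its state has length $\Amp(n)$, then so do the values of $\vec v$. Since $\fc\in\Rs$, a constant heard next has length at most $m+1$, which is $\Spa(n)$. Whether the cell hears or acts, its next state has length $\Amp(n)$. No other cell enters these estimates.
\end{proof}

Consequently there are numbers $t^*$ and $u^*$, depending only on the parameters, with the following properties. Every successful \Act\ of a cell takes at most $t^*$ steps, and $t^*$ is $\Tim(n)$. Every \Act\ of a cell takes at most $u^*$ steps, and $|u^*|$ is $\Spa(n)$. We use these numbers only in the analysis.

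\subsection{The local rule}
Suppose that Environment's moves in $F(k)$ have been given time stamps. The log of a cell is its trace after the parameters, with constants clipped and each transition stamped. From time $\tau$ to time $\tau+1$, each cell does the following.
\begin{itemize}
\item If, in a game they share, a neighbor has made a move by time $\tau$ that the cell has not heard, the cell hears that neighbor's earliest such move, clipped. The lower neighbor has priority.
\item Otherwise the cell runs its \Act\ for $\tau$ steps. If the computation succeeds within that time, the cell makes the transition.
\end{itemize}
A cell is {\bf idle} at time $\tau$ if it has nothing to hear and its \Act\ fails within $\tau$ steps.

This is a local rule, with the parameters and Environment's stamped moves as fixed read-only data. Logs have at most $d$ entries. By Fact \ref{small}, they have length $\Spa(n)+O(|\tau|)$. The states of a cell and its neighbors are never stored, but are recomputed from their logs by Lemma \ref{closure}(1). So one application of the rule, or one test for idleness, takes space $\Spa(n)+O(|\tau|)$ and time $(\tau+1)\cdot\Tim(n)$. By Lemma \ref{line}, we can therefore compute any log at time $\tau$, and test whether all cells are idle at time $\tau$, within
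\begin{equation}\label{cost}
\text{space }\ \Spa(n)+O(|\tau|)\quad\text{ and time }\ (\tau+1)^{O(1)}\cdot\Tim(n).
\end{equation}

\subsection{The new agent}
Its state consists of its position, a time $\theta$ (initially $0$), and stamps for Environment's moves in $F(k)$. The invariant is that all stamps are at most $\theta$, and that the $\top$-moves in the position are exactly those that cell $k$ has made in $F(k)$ by time $\theta$.

\Hear\ appends its move and stamps it with $\theta$. This does not affect the logs up to time $\theta$.

\Act\ examines the times $\tau=\theta,\theta+1,\ldots$ in turn. If cell $k$ has made a new move in $F(k)$ by time $\tau$, it appends that move, sets $\theta$ to $\tau$, and succeeds. Otherwise, if all cells are idle at time $\tau$, it fails.

\begin{proof}[Proof of Lemma \ref{lind}]
We check the four conditions of Definition \ref{agent}. The invariant is preserved, because cell $k$ makes at most one move per time step. Condition 1 follows from Lemma \ref{delay}. Every transition adds a move, so condition 3 holds with depth $e$, the number of choice occurrences in the conclusion.

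For condition 2, suppose that all cells are idle. Then all moves have been heard, and every cell is in a won position. In particular, $\top$ wins cell $0$'s copy of $F(0)$. If $\top$ wins cell $i$'s copy of $F(i)$, where $i<k$, then by Fact \ref{same} it wins cell $i+1$'s copy of $F(i)$. Cell $i+1$ wins its implication, so $\top$ wins that cell's copy of $F(i+1)$. Thus $\top$ wins cell $k$'s copy of $F(k)$. By Fact \ref{same} once more, the position of the new agent is won.

For condition 4, only \Act\ needs attention. Let $D=d(k+1)$, which bounds the total number of entries in all logs. Suppose that no log changes in a step from some time $\tau\ge\max(\theta,t^*)$. Then no cell has anything to hear, and no cell's \Act\ succeeds at all, so no log ever changes again. Hence all logs are constant from time $\max(\theta,t^*)+D$ onwards.

It follows that a successful \Act\ stops with $\tau\le\max(\theta,t^*)+D$. There are at most $e$ successful calls, so $\theta$ never exceeds $t^*+eD$, which is $\Tim(n)$. By \eqref{cost}, a successful \Act\ takes time $\Tim(n)$ and space $\Spa(n)$. Its output has length $\Amp(n)$ by Fact \ref{small}.

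If \Act\ does not succeed, then all cells are idle at time $\max(\theta,t^*)+D+u^*$, so it fails by then. That number has length $\Spa(n)$, so \eqref{cost} again gives space $\Spa(n)$.

The construction uses only the two given agents and algorithms for the bounds that occur in the rule. It is therefore effective.
\end{proof}

\subsection{End of the proof}
Given an extended $\thrs$-proof, we construct an agent for each of its lines in order.

For a Peano axiom or a true elementary sentence, take the agent whose \Act\ always fails. The functions $x'$ and $|x|$ and the relation $\bit$ are computable in logarithmic space and polynomial time, with output of linear length. So Fact \ref{functions} gives agents for the three corresponding axioms. For a member of $\mathcal A$, use condition 6 of Definition \ref{reg} and Lemma \ref{equiv}. Lemmas \ref{lc}, \ref{lcomp} and \ref{lind} handle the rules.

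Finally, Lemma \ref{equiv} converts the agent for the last line into an $\mathcal R$ tricomplexity solution. Every step is effective. This proves clause 3, and completes the proof of Theorem \ref{main}. \qed

\end{document}
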